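# Convexity in many copies and uniqueness of superlinear ground states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a convexity criterion for uniqueness that applies to superlinear problems. Consider a Hamiltonian system in integral form with a positive log-concave kernel, posed on arbitrary convex bodies, with integer exponents. We prove that its ground state is unique, nondegenerate and log-concave, in every dimension and without symmetry assumptions. We also prove a Prékopa–Leindler inequality for the ground state level. The convexity appears after the problem is copied onto the edges of a large random graph. The results cover higher order Schrödinger equations and systems with log-concave weights. For the Lane–Emden equation with an integer exponent, we show that Minkowski symmetrizations do not increase the Sobolev constant, and that ground states in smooth positively curved domains inherit every symmetry of the domain.

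## 1. Introduction

Many uniqueness theorems for positive solutions rest on a hidden convexity. Bonheure, Földes, Moreira dos Santos, Saldaña and Tavares [3] isolated the mechanism: two critical points cannot be joined by a regular path along which the energy is strictly convex. Their applications are of sublinear or defocusing type. For Hamiltonian systems with exponents $p,q$, their path is convex only if $pq\le1$.

In the superlinear range, uniqueness depends on the geometry. It fails in dumbbells, and Dancer [9] conjectured that it holds for $-\Delta u=u^p$ in convex domains. In the plane, Lin [15] proved uniqueness of ground states (see also [5]), and the full conjecture was recently settled in [6] and [1]. These proofs use nodal lines and index counts, which are planar tools. For $N\ge3$ the conjecture is open, even for ground states.

In this paper we find a hidden convexity for a class of superlinear problems in all dimensions. The observation is that, for integer exponents, the ground state level is the exponential growth rate of an integral over many copies of the domain. The nonlinearity is recorded only in the degrees of a graph. Consequently the integrand is log-concave whenever the kernel is, however large the exponents are.

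Let $X\subset\mathbb R^N$ and $Y\subset\mathbb R^{N'}$ be convex bodies, that is, compact convex sets with nonempty interior. We call $k$ a *kernel* if it is continuous and positive on $X\times Y$. Throughout the paper,
$$p,q\ge1\ \text{ are integers with }pq>1,\qquad a:=p+1,\quad b:=q+1,$$
and $a',b'$ are the conjugate exponents. We consider continuous solutions of
$$u(x)=\int_Yk(x,y)|v|^{q-1}v(y)\,dy,\qquad v(y)=\int_Xk(x,y)|u|^{p-1}u(x)\,dx. \tag{1.1}$$
The energy of a solution is $(1-\frac1a-\frac1b)\int_X|u|^{a}$. A *ground state* is a nontrivial solution of least energy. Its energy is determined by
$$\mathcal N(k):=\sup\Big\{\iint_{X\times Y} k(x,y)f(x)g(y)\,dx\,dy:\ \|f\|_{a'}=\|g\|_{b'}=1\Big\}.$$
Our main result is the following.

**Theorem 1.1.** *Let $k$ be a kernel that is log-concave on $X\times Y$. Then:*

i) *(1.1) has exactly one positive ground state $(u,v)$, and the only other ground state is $(-u,-v)$;*

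ii) *$(u,v)$ is nondegenerate, that is, the only continuous solution of*
$$\phi(x)=q\int_Y k\,v^{q-1}\psi\,dy,\qquad \psi(y)=p\int_X k\,u^{p-1}\phi\,dx \tag{1.2}$$
*is $\phi=\psi=0$;*

iii) *$u$ and $v$ are log-concave.*

No symmetry, smoothness or strict convexity is required of $X$, $Y$ or $k$. The ground state level also obeys a convexity inequality, in which the individual kernels need not be log-concave.

**Theorem 1.2.** *Let $0<t<1$, and let $k_0,k_1,k_t$ be kernels on $X_0\times Y_0$, on $X_1\times Y_1$, and on $(1-t)(X_0\times Y_0)+t(X_1\times Y_1)$ respectively. If*
$$k_t\big((1-t)z_0+tz_1\big)\ge k_0(z_0)^{1-t}k_1(z_1)^t\qquad\text{for all } z_j\in X_j\times Y_j,$$
*then $\mathcal N(k_t)\ge\mathcal N(k_0)^{1-t}\mathcal N(k_1)^t$.*

Several ideas in the proofs come from earlier work.

- For linear eigenvalue problems, log-concavity and the Brunn–Minkowski inequality go back to Brascamp and Lieb [4], who represent the eigenvalue by integrals along a long chain. We replace the chain by a random graph. Sublinear versions are discussed in [7].
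- For finite spin systems, Galanis, Štefankovič and Vigoda [10] identified the free energy of a random regular bipartite graph with a matrix norm, and bounded the second moment by multiplicativity of that norm. Proposition 2.1 is an adaptation of their argument.
- Klartag [12] showed that log-concave measures on a cube concentrate when they are well behaved in each coordinate. Proposition 2.2 is a version for products of convex bodies.

As far as we know, the use of these tools to prove uniqueness in superlinear problems is new. Among related results, Lieb [14] treats maximizers for Gaussian kernels, and Lacker and Zhang [13] treat fixed points on regular trees for one-dimensional spins under uniform convexity assumptions.

A model application is the equation
$$(1-\Delta)^2u=\mathbf 1_\Omega\,u^p\quad\text{in }\mathbb R^3,$$
where $\Omega$ is any bounded convex domain. Its Green function is a multiple of $e^{-|x-y|}$, which is log-concave. Hence the positive ground state is unique for every integer $p\ge2$. Theorem 4.1 gives the general statement, for systems of order $2s\ge N+1$ with log-concave weights.

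The Green function of the Laplacian is not log-concave for $N\ge2$, but it is a superposition of heat kernels, which are. This is enough to compare congruent domains. For integer $p$, Theorem 5.1 gives a Brunn–Minkowski inequality for congruent convex domains and excludes symmetry breaking of ground states. It includes rotational and central symmetries, which are outside the scope of the moving plane method [11].

We stress what is not proved. The results do not settle Dancer's conjecture in dimension $N\ge3$. They concern ground states rather than all positive solutions, and the proofs need integer exponents.

The paper is organized as follows. Section 2 proves Theorems 1.1 and 1.2 from two propositions, which are established in Section 3. Section 4 treats higher order equations and Hamiltonian systems, and Section 5 the Lane–Emden equation.

## 2. Proof of Theorems 1.1 and 1.2

We first relate ground states to $\mathcal N=\mathcal N(k)$. Put $\kappa=1-\frac1a-\frac1b>0$. For a nontrivial solution of (1.1),
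$$I:=\int_X|u|^a=\int_Y|v|^b=\iint k\,|u|^{p-1}u\,|v|^{q-1}v\le\mathcal N\,I^{1+\kappa}.$$
Thus $I\ge\mathcal N^{-1/\kappa}$, with equality exactly when $|u|^{p-1}u$ and $|v|^{q-1}v$, after normalization, attain $\mathcal N$.

By compactness, $\mathcal N$ is attained by some $f,g\ge0$. They satisfy $\int kg\,dy=\mathcal Nf^{1/p}$ and $\int kf\,dx=\mathcal Ng^{1/q}$. Since $pq\neq1$, suitable multiples of $f^{1/p}$ and $g^{1/q}$ solve (1.1). Therefore ground states exist, and they are the solutions with
$$I=\mathcal N^{-1/\kappa}. \tag{2.1}$$
Since $k>0$, every maximizing pair satisfies $f(x)g(y)\ge0$ a.e. By (1.1), the components of a ground state are then both positive or both negative.

We now introduce the copies. Let $M$ be a multiple of $ab$. For $e\in\{1,\dots,M\}$ put $i(e)=\lceil e/a\rceil$ and $j(e)=\lceil e/b\rceil$. For a permutation $\sigma$ of $\{1,\dots,M\}$ define
$$Z_\sigma(k):=\int_{X^{M/a}\times Y^{M/b}}\ \prod_{e=1}^Mk\big(x_{i(e)},y_{j(\sigma(e))}\big)\,dx\,dy .$$
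The factors are the edges of a bipartite multigraph in which each $x_i$ has degree $a$ and each $y_j$ has degree $b$. We choose $\sigma$ uniformly at random. We also write $(k\otimes k)((x,x'),(y,y'))=k(x,y)k(x',y')$.

**Proposition 2.1.** *For every kernel $k$ we have $\mathcal N(k\otimes k)=\mathcal N(k)^2$, and*
$$\frac1M\log Z_\sigma(k)\to\log\mathcal N(k)\quad\text{in probability as }M\to\infty .$$

**Proposition 2.2.** *Let $D=D_1\times\dots\times D_m$ be a product of convex bodies of diameter at most $\delta$. Let $\Psi\in C(D)$ and $L,\theta\ge0$ satisfy:*

a) *$\Psi(z)+\frac\theta2|z|^2$ is convex;*

b) *$\Psi$ changes by at most $L$ when a single block $z_i\in D_i$ is changed;*

c) *$\theta<\gamma:=e^{-L}\pi^2/\delta^2$.*

*Then the probability measure $\mu$ on $D$ with density proportional to $e^{-\Psi}$ satisfies*
$$\operatorname{Var}_\mu F\le\frac1{\gamma-\theta}\int|\nabla F|^2\,d\mu\qquad\text{for all }F\in C^1(D).$$

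The constant in Proposition 2.2 does not depend on $m$.

*Proof of Theorem 1.2.* For every $\sigma$, the integrands of $Z_\sigma(k_0)$, $Z_\sigma(k_1)$ and $Z_\sigma(k_t)$ satisfy the hypothesis of the Prékopa–Leindler inequality. Hence
$$Z_\sigma(k_t)\ge Z_\sigma(k_0)^{1-t}Z_\sigma(k_1)^t .$$
Take logarithms, divide by $M$, and apply Proposition 2.1 to the three kernels. ∎

*Proof of Theorem 1.1.* Let $(u,v)$ be a positive ground state, let $I=\int u^{a}$, and set $\rho:=u^a/I$.

*Step 1. The level is differentiable with respect to a weight.* Fix $\varphi\in C^\infty(\mathbb R^N)$ and put
$$\Theta(t):=\log\mathcal N\big(e^{t\varphi(x)}k\big),\qquad \Theta_\sigma(t):=\frac1M\log Z_\sigma\big(e^{t\varphi(x)}k\big).$$
We claim that there are $t_0,C>0$ such that
$$0\le\Theta(t)-\Theta(0)-t\int_X\varphi\rho\le Ct^2\qquad\text{for }|t|\le t_0. \tag{2.2}$$

The probability density $k(x,y)u(x)^pv(y)^q/I$ has first marginal $\rho$. Testing $\mathcal N(e^{t\varphi}k)$ with multiples of $u^p$ and $v^q$, and using Jensen's inequality, we obtain the lower bound in (2.2).

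For the upper bound, write the integrand of $Z_\sigma(e^{t\varphi}k)$ as $e^{-\Psi}$, where
$$\Psi=-\sum_e\log k\big(x_{i(e)},y_{j(\sigma(e))}\big)-at\sum_i\varphi(x_i).$$
Let $\mu_{\sigma,t}$ be the associated probability measure. For $|t|\le1$, condition b) of Proposition 2.2 holds with
$$L=\max\{a,b\}\operatorname{osc}\log k+a\operatorname{osc}_X\varphi .$$
Since $k$ is log-concave, condition a) holds with $\theta=a|t|\max_X\|D^2\varphi\|$. Choose $t_0\le1$ so that $\theta\le\gamma/2$ for $|t|\le t_0$. For these $t$,
$$0\le\Theta_\sigma''(t)=\frac{a^2}M\operatorname{Var}_{\mu_{\sigma,t}}\Big(\sum_i\varphi(x_i)\Big)\le\frac{2a}\gamma\max_X|\nabla\varphi|^2\le C,$$
where $t_0$ and $C>0$ do not depend on $M$ or $\sigma$. Hence $\Theta_\sigma(t)+\Theta_\sigma(-t)-2\Theta_\sigma(0)\le Ct^2$. By Proposition 2.1 the same inequality holds for $\Theta$. Combining it with the lower bound in (2.2) at $-t$ proves the claim.

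*Step 2. Uniqueness.* By (2.2), $\int\varphi\rho=\Theta'(0)$, and the right-hand side does not depend on the ground state. Since $\varphi$ is arbitrary, all positive ground states have the same $\rho$. By (2.1) they have the same $u$, and by (1.1) the same $v$. This proves i).

*Step 3. Nondegeneracy.* Let $(\phi,\psi)\neq(0,0)$ solve (1.2). Then $\phi\not\equiv0$. Testing (1.2) with $u^p$ and $v^q$ gives $\int u^p\phi=q\int v^q\psi$ and $\int v^q\psi=p\int u^p\phi$. Since $pq>1$, both integrals vanish. Testing with $u^{p-1}\phi$ and $v^{q-1}\psi$ gives
$$J:=pq\iint k\,u^{p-1}\phi\,v^{q-1}\psi=p\int u^{p-1}\phi^2=q\int v^{q-1}\psi^2 .$$
For small $\varepsilon$, the functions $f_\varepsilon=u^p+\varepsilon pu^{p-1}\phi$ and $g_\varepsilon=v^q+\varepsilon qv^{q-1}\psi$ are positive, and
$$\iint kf_\varepsilon g_\varepsilon=I+\varepsilon^2J,\qquad \int f_\varepsilon^{a'}=I+\tfrac{a'}2\varepsilon^2J+O(|\varepsilon|^3),\qquad \int g_\varepsilon^{b'}=I+\tfrac{b'}2\varepsilon^2J+O(|\varepsilon|^3).$$
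It follows that
$$\log\frac{\iint kf_\varepsilon g_\varepsilon}{\|f_\varepsilon\|_{a'}\|g_\varepsilon\|_{b'}}=\log\mathcal N(k)+O(|\varepsilon|^3).$$
The first marginal of the probability density proportional to $kf_\varepsilon g_\varepsilon$ is $\rho+\varepsilon a\,u^p\phi/I+O(\varepsilon^2)$. Choose a smooth $\varphi$ with $c:=\frac aI\int\varphi u^p\phi\ne0$. Jensen's inequality, used as in Step 1, and the upper bound in (2.2) give
$$c\,\varepsilon t\le Ct^2+O\big(|\varepsilon|^3+\varepsilon^2|t|\big).$$
With $t=c\varepsilon/(2C)$ this reads $c^2\varepsilon^2/(4C)\le O(|\varepsilon|^3)$, which is false for small $\varepsilon\neq0$. This proves ii).

*Step 4. Log-concavity.* Let $\rho_{\sigma,i}$ be the density of $x_i$ under $\mu_{\sigma,0}$. It is log-concave by Prékopa's theorem, and $\operatorname{osc}\log\rho_{\sigma,i}\le a\operatorname{osc}\log k$. We show that $\rho$ is a limit of such densities.

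The kernel $k\otimes k$ is log-concave. By Proposition 2.1 and (2.1), the pair $(u\otimes u,v\otimes v)$ is a ground state for it. The measure associated with $Z_\sigma(k\otimes k)$ is $\mu_{\sigma,0}\otimes\mu_{\sigma,0}$.

Let $\chi$ be a polynomial with $\int\chi\rho=0$. Apply Step 1 to $k\otimes k$ with $\varphi(x,x')=\chi(x)\chi(x')$, and keep the notation $\Theta,\Theta_\sigma$. By convexity, for $0<t\le t_0$,
$$\frac aM\sum_{i=1}^{M/a}\Big(\int\chi\rho_{\sigma,i}\Big)^2=\Theta_\sigma'(0)\le\frac{\Theta_\sigma(t)-\Theta_\sigma(0)}t .$$
The right-hand side converges in probability to $(\Theta(t)-\Theta(0))/t$, which is at most $Ct$ by (2.2). Since $t$ is arbitrary, the left-hand side tends to zero in probability.

Thus, given finitely many such polynomials, we can choose $M,\sigma,i$ so that all the integrals $\int\chi\rho_{\sigma,i}$ are as small as we wish. We obtain a sequence of log-concave probability densities on $X$ whose moments converge to those of $\rho$. Their logarithms are concave and uniformly bounded, so a subsequence converges locally uniformly in the interior of $X$. The limit has the same moments as $\rho$, hence equals $\rho$. Therefore $u$ is log-concave. So is $v$, by (1.1) and Prékopa's theorem. ∎

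## 3. Preliminary results

In this section we prove Propositions 2.1 and 2.2. We begin with the first moment of $Z_\sigma$.

**Lemma 3.1.** *For every kernel $k$, $\ \frac1M\log\mathbb E Z_\sigma(k)\to\log\mathcal N(k)$ as $M\to\infty$.*

*Proof.* Changing $\log k$ by at most $\varepsilon$ changes both sides by at most $\varepsilon$. We may therefore assume that $X$ and $Y$ are partitioned into finitely many cells, of measures $w_\alpha>0$ and $w'_\beta>0$, and that $k$ equals a constant $k_{\alpha\beta}>0$ on each product of cells.

Classify the configurations by the number $m_{\alpha\beta}$ of edges joining cell $\alpha$ to cell $\beta$. Write $m_\alpha=\sum_\beta m_{\alpha\beta}$ and $m'_\beta=\sum_\alpha m_{\alpha\beta}$. Then
$$\mathbb EZ_\sigma=\sum_{(m_{\alpha\beta})}\frac{(M/a)!}{\prod(m_\alpha/a)!}\cdot\frac{(M/b)!}{\prod(m'_\beta/b)!}\cdot\frac{\prod m_\alpha!\,\prod m'_\beta!}{M!\,\prod m_{\alpha\beta}!}\ \prod k_{\alpha\beta}^{m_{\alpha\beta}}\prod w_\alpha^{m_\alpha/a}\prod (w'_\beta)^{m'_\beta/b}.$$
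The sum runs over arrays of total $M$ with $a\mid m_\alpha$ and $b\mid m'_\beta$. The first two factors count the assignments of cells to vertices. The third is the probability that $\sigma$ produces the array.

Put $\pi_{\alpha\beta}=m_{\alpha\beta}/M$, with marginals $\pi_\alpha$ and $\pi'_\beta$. By Stirling's formula, each term equals $\exp(M\mathcal F(\pi)+O(\log M))$, uniformly in the array, where
$$\mathcal F(\pi)=\sum\pi_{\alpha\beta}\log\frac{k_{\alpha\beta}w_\alpha w'_\beta}{\pi_{\alpha\beta}}+\frac1{a'}\sum\pi_\alpha\log\frac{\pi_\alpha}{w_\alpha}+\frac1{b'}\sum\pi'_\beta\log\frac{\pi'_\beta}{w'_\beta}.$$
The number of terms is polynomial in $M$. The arrays whose entries are multiples of $ab$ give points $\pi$ that become dense in the probability simplex. Hence the limit in the lemma equals $\max\mathcal F$.

It remains to identify this maximum. By Jensen's inequality, the supremum defining $\mathcal N(k)$ may be restricted to positive functions that are constant on cells. For such $f,g$, the Gibbs variational principle gives
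$$\log\iint kfg=\max_\pi\sum\pi_{\alpha\beta}\log\frac{k_{\alpha\beta}w_\alpha w'_\beta f_\alpha g_\beta}{\pi_{\alpha\beta}} .$$
It also gives
$$\sup\Big\{\sum\pi_\alpha\log f_\alpha:\ \sum w_\alpha f_\alpha^{a'}=1\Big\}=\frac1{a'}\sum\pi_\alpha\log\frac{\pi_\alpha}{w_\alpha},$$
and likewise for $g$. Exchanging the suprema yields $\log\mathcal N(k)=\max\mathcal F$. ∎

*Proof of Proposition 2.1.* The number $\mathcal N=\mathcal N(k)$ is the norm of the integral operator $K:L^{b'}(Y)\to L^a(X)$ with kernel $k$. Since $b'\le2\le a$, Minkowski's integral inequality gives
$$\|(K\otimes K)g\|_{L^a_{x'}L^a_x}\le\mathcal N\|(\mathrm{Id}\otimes K)g\|_{L^a_{x'}L^{b'}_y}\le\mathcal N\|(\mathrm{Id}\otimes K)g\|_{L^{b'}_yL^a_{x'}}\le\mathcal N^2\|g\|_{b'} .$$
Product functions give the reverse inequality, so $\mathcal N(k\otimes k)=\mathcal N^2$.

Since $Z_\sigma(k)^2=Z_\sigma(k\otimes k)$, Lemma 3.1 shows that $\mathbb EZ_\sigma^2=e^{o(M)}(\mathbb EZ_\sigma)^2$. By the Paley–Zygmund inequality,
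$$\mathbb P\big(Z_\sigma\ge\tfrac12\mathbb EZ_\sigma\big)\ge e^{-o(M)}. \tag{3.1}$$

Composing $\sigma$ with a transposition changes at most two factors of the integrand. It therefore changes $\log Z_\sigma$ by at most $c:=1+2\operatorname{osc}\log k$. The martingale concentration inequality on the symmetric group [16] gives
$$\mathbb P\big(|\log Z_\sigma-\mathbb E\log Z_\sigma|\ge\varepsilon M\big)\le2e^{-\varepsilon^2M/(2c^2)}\qquad\text{for all }\varepsilon>0. \tag{3.2}$$
Comparing (3.1) with (3.2), we obtain $\mathbb E\log Z_\sigma\ge\log\mathbb EZ_\sigma-o(M)$. Jensen's inequality gives $\mathbb E\log Z_\sigma\le\log\mathbb EZ_\sigma$. The conclusion follows from Lemma 3.1 and (3.2). ∎

*Proof of Proposition 2.2.* Approximate each $D_i$ from inside by smooth convex bodies and mollify $\Psi$. This preserves a)–c), and the desired inequality passes to the limit. We may therefore assume that the $D_i$ and $\Psi$ are smooth.

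Let $\mathcal L=\Delta-\nabla\Psi\cdot\nabla$. Let $w\in C^\infty(D)$ have zero normal derivative on every face $\Gamma_i=\{z\in D: z_i\in\partial D_i\}$. Denote by $\nabla_i$ the gradient in the $i$-th block, and by $\mathrm{II}_i\ge0$ the second fundamental form of $\partial D_i$. Differentiating the boundary condition tangentially gives
$$\tfrac12\partial_\nu|\nabla w|^2=-\mathrm{II}_i(\nabla_iw,\nabla_iw)\quad\text{on }\Gamma_i .$$
We integrate Bochner's identity
$$\tfrac12\mathcal L|\nabla w|^2=|D^2w|^2+D^2\Psi[\nabla w,\nabla w]+\nabla w\cdot\nabla\mathcal Lw$$
against $e^{-\Psi}$. Using a) and discarding the off-diagonal blocks of $D^2w$, we get
$$\int_D(\mathcal Lw)^2e^{-\Psi}\ge\sum_i\Big(\int_D|\nabla_i^2w|^2e^{-\Psi}+\int_{\Gamma_i}\mathrm{II}_i(\nabla_iw,\nabla_iw)e^{-\Psi}\Big)-\theta\int_D|\nabla w|^2e^{-\Psi}. \tag{3.3}$$

Now fix $i$ and freeze the other blocks. As a function on $D_i$, $w$ satisfies the Neumann condition. The first nonzero Neumann eigenvalue of a convex body of diameter at most $\delta$ is at least $\pi^2/\delta^2$ [17, 2]. The unweighted Bochner identity on $D_i$ therefore yields
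$$\int_{D_i}|\nabla_i^2w|^2+\int_{\partial D_i}\mathrm{II}_i(\nabla_iw,\nabla_iw)=\int_{D_i}(\Delta_iw)^2\ge\frac{\pi^2}{\delta^2}\int_{D_i}|\nabla_iw|^2 .$$
All the integrands are nonnegative. By b), we may insert the weight $e^{-\Psi}$ on the far left and the far right at the cost of a factor $e^{-L}$. Integrating over the other blocks and using (3.3), we find
$$\int(\mathcal Lw)^2d\mu\ge(\gamma-\theta)\int|\nabla w|^2d\mu . \tag{3.4}$$

Finite sums of products of Neumann eigenfunctions of the $D_i$ are admissible choices of $w$, and they form a core for the Neumann Laplacian on $D$. The Neumann realization of $\mathcal L$ has the same domain and differs from it by a first order term with bounded coefficients. Hence (3.4) holds on the whole domain of $\mathcal L$. Applied to an eigenfunction, it shows that the first nonzero eigenvalue of $-\mathcal L$ is at least $\gamma-\theta$, as required. ∎

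## 4. Higher order equations and Hamiltonian systems

Let $W_1,W_2$ be positive, continuous and log-concave on convex bodies $X,Y\subset\mathbb R^N$ respectively, and extend them by zero. We consider
$$(1-\Delta)^su=W_2|v|^{q-1}v,\qquad(1-\Delta)^sv=W_1|u|^{p-1}u,\qquad u,v\in H^s(\mathbb R^N). \tag{4.1}$$
A ground state is a nontrivial solution that minimizes $\int W_1|u|^{p+1}$ among all nontrivial solutions.

**Theorem 4.1.** *Let $2s\ge N+1$, and let $p,q\ge1$ be integers with $pq>1$.*

i) *System (4.1) has exactly one positive ground state. It is nondegenerate, and both components are log-concave on $\mathbb R^N$.*

ii) *If $p\ge2$, the same conclusions hold for the equation $(1-\Delta)^su=W_1|u|^{p-1}u$.*

iii) *If $W_1=W_2=\mathbf 1_\Omega$, the logarithm of the ground state energy is a convex function of the convex body $\Omega$ with respect to Minkowski addition.*

*Proof.* Put $\nu=s-\frac N2\ge\frac12$. The kernel of $(1-\Delta)^{-s}$ is $B(x-y)$, where $B(x)$ is a positive multiple of $|x|^\nu K_\nu(|x|)$. By the standard integral representation of the Bessel function $K_\nu$,
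$$B(x)=c\int_{|x|}^\infty e^{-\tau}\big(\tau^2-|x|^2\big)^{\nu-\frac12}\,d\tau .$$
The function $(\tau^2-|x|^2)^{1/2}$ is concave on the cone $\{\tau>|x|\}$, so the integrand is log-concave in $(x,\tau)$. By Prékopa's theorem $B$ is log-concave. It is also positive and continuous.

Since $H^s\subset C(\mathbb R^N)$, the substitution $\tilde u=W_1^{1/a}u|_X$, $\tilde v=W_2^{1/b}v|_Y$ is a bijection between the solutions of (4.1) and those of (1.1) for the log-concave kernel
$$k(x,y)=W_1(x)^{1/a}\,B(x-y)\,W_2(y)^{1/b}.$$
It preserves the energy and transforms the linearized system into (1.2). Theorem 1.1 gives uniqueness and nondegeneracy. It also shows that $W_2v^q=W_2^{1/b}\tilde v^q$ is log-concave. Hence so is $u=B*(W_2v^q)$, and likewise $v$. This proves i).

For ii), take $q=p$ and $W_2=W_1$. If $(u,v)$ is the positive ground state of (4.1), then so is $(v,u)$, and therefore $u=v$. Every solution $w$ of the scalar equation gives the solution $(w,w)$ of the system, and the same holds for the linearized problems. Thus ii) follows from i).

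Finally, iii) follows from Theorem 1.2 and (2.1). ∎

**Example 4.2.** For $N\le3$ and $s=2$, part ii) applies to the second order Hamiltonian system
$$-\Delta u+u=w,\qquad-\Delta w+w=W_1u^p\qquad\text{in }\mathbb R^N,$$
for every integer $p\ge2$. The weight need not have any symmetry.

## 5. The Lane–Emden equation

Let $\Omega\subset\mathbb R^N$ be a bounded convex domain, let $\lambda\ge0$, and let $p\ge2$ be an integer with $(N-2)p<N+2$. The ground states of
$$-\Delta u+\lambda u=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\tag{5.1}$$
are the solutions that attain
$$S(\Omega):=\inf_{0\neq w\in H^1_0(\Omega)}\frac{\int_\Omega|\nabla w|^2+\lambda w^2}{\|w\|_{p+1}^2}.$$

**Theorem 5.1.**

i) *If $R_1,\dots,R_m$ are isometries of $\mathbb R^N$ and $t_1,\dots,t_m>0$ have sum one, then $S(\sum_l t_lR_l\Omega)\le S(\Omega)$.*

ii) *If $\partial\Omega$ is smooth with positive Gauss curvature, then every ground state of (5.1) is invariant under every isometry of $\Omega$.*

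*Proof.* i) Take $q=p$ and put $\Omega'=\sum_l t_lR_l\Omega$. Let $H_\Omega(\tau,x,y)$ be the Dirichlet heat kernel. By duality, $1/S(\Omega)=\mathcal N(G_\Omega)$, where
$$G_\Omega=\int_0^\infty e^{-\lambda\tau}H_\Omega(\tau,\cdot,\cdot)\,d\tau .$$
Here $\mathcal N$ and $Z_\sigma$ are defined for nonnegative kernels by the same formulas as before. Let $G^\varepsilon_\Omega$ be the same integral taken over $[\varepsilon,1/\varepsilon]$.

The Trotter formula and the Prékopa–Leindler inequality give, as in [4, Section 6],
$$H_{\Omega'}\Big(\tau,\sum_l t_lx_l,\sum_l t_ly_l\Big)\ge\prod_lH_{R_l\Omega}(\tau,x_l,y_l)^{t_l}.$$
Fix $\sigma$ and times $\tau_1,\dots,\tau_M>0$. Let $Z_\sigma(\Omega;\tau)$ be the integral obtained by placing the kernel $H_\Omega(\tau_e,\cdot,\cdot)$ on the edge $e$. By the Prékopa–Leindler inequality and invariance under isometries,
$$Z_\sigma(\Omega';\tau)\ge\prod_lZ_\sigma(R_l\Omega;\tau)^{t_l}=Z_\sigma(\Omega;\tau).$$
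Integrating against $\prod_e e^{-\lambda\tau_e}d\tau_e$ over $[\varepsilon,1/\varepsilon]^M$ yields $Z_\sigma(G^\varepsilon_{\Omega'})\ge Z_\sigma(G^\varepsilon_\Omega)$.

Let $X\subset\Omega$ be a convex body and let $\eta>0$. The restriction of $G^\varepsilon_\Omega$ to $X\times X$ is positive and continuous, and so is $G^\varepsilon_{\Omega'}+\eta$ on $\overline{\Omega'}\times\overline{\Omega'}$. Lemma 3.1 therefore gives
$$\mathcal N\big(G^\varepsilon_\Omega|_{X\times X}\big)\le\mathcal N\big(G^\varepsilon_{\Omega'}+\eta\big).$$
Let $\eta\to0$, then $X\uparrow\Omega$, and then $\varepsilon\to0$. By monotone convergence, $\mathcal N(G_\Omega)\le\mathcal N(G_{\Omega'})$, which is i).

ii) Place the origin at the centroid of $\Omega$, so that any isometry $R$ of $\Omega$ is orthogonal. Let $h$ be the support function of $\Omega$. For $\varphi\in C^\infty(\mathbb S^{N-1})$ put $\psi=\varphi-\varphi\circ R$. For small $|\varepsilon|$, the function $h+\varepsilon\psi$ is the support function of a smooth convex domain $\Omega_\varepsilon$.

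The Minkowski average $\frac1m\sum_{l=0}^{m-1}R^{-l}\Omega_\varepsilon$ has support function
$$h+\frac\varepsilon m\,(\varphi-\varphi\circ R^m),$$
so it converges to $\Omega$ as $m\to\infty$. The constant $S$ is continuous under Hausdorff convergence of convex domains, by monotonicity and scaling. Hence i) gives $S(\Omega)\le S(\Omega_\varepsilon)$ for both signs of $\varepsilon$.

Let $u$ be a ground state and let $\nu$ be the outer normal. The boundary of $\Omega_\varepsilon$ moves with normal velocity $\psi(\nu)$ at $\varepsilon=0$. Transplanting $u$ to $\Omega_\varepsilon$ and using Hadamard's formula, we get
$$S(\Omega_\varepsilon)\le S(\Omega)-\frac{\varepsilon}{\|u\|_{p+1}^2}\int_{\partial\Omega}\psi(\nu)|\nabla u|^2+O(\varepsilon^2).$$
The boundary integral must therefore vanish. Since $\nu(Rx)=R\nu(x)$, this says, with $\bar u=u\circ R^{-1}$,
$$\int_{\partial\Omega}\varphi(\nu)\big(|\nabla u|^2-|\nabla\bar u|^2\big)=0\qquad\text{for all }\varphi\in C^\infty(\mathbb S^{N-1}).$$
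The Gauss map is a diffeomorphism, so $u$ and $\bar u$ have the same Cauchy data on $\partial\Omega$. Their difference, extended by zero, lies in $H^2(\mathbb R^N)$, has compact support, and solves a Schrödinger equation with bounded potential. By unique continuation, $u=\bar u$. ∎

**Remark 5.2.** Congruence is used to make the integrals $Z_\sigma(R_l\Omega;\tau)$ equal for each choice of the times. For two unrelated ground states, the dominant times could differ. A uniqueness proof for (5.1) along these lines would also have to control the variables $\tau_e$, and we do not know how to do this in a general convex domain.
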